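\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{sparse}{Sparsity Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dirac}{{\not\!\partial}}

\begin{document}

\title{A stability theorem for Petrie's conjecture and fractional indices of cohomology projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S15, 57S25, Secondary 57R20, 58J26}
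\keywords{Petrie's conjecture, circle actions, Pontryagin classes, fractional index, projective elliptic genera}

\begin{abstract}
Petrie conjectured that a homotopy $\C P^n$ with a nontrivial smooth circle action has the Pontryagin classes of $\C P^n$. Hattori proved this when all tangent weights agree with those of the associated linear action. We show that his theorem is stable: a fixed positive proportion of the weights may be changed at every fixed point, and weights that are small compared with the largest linear weight may be changed without restriction. Nothing is assumed about the size or distribution of the weights. We also prove the conjecture, in every dimension, when the large weights agree at a single extremal fixed point. For even $n$, either hypothesis forces all the weights to agree. As an application, we determine the fractional indices and the projective elliptic genera of these manifolds.
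\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In 1970, Atiyah and Hirzebruch \cite{AH} proved that the index of the Dirac operator vanishes on a closed connected spin manifold with a nontrivial circle action. Witten \cite{Wi} predicted a loop space analogue, the rigidity of elliptic genera, which was established by Taubes \cite{Ta}, Bott--Taubes \cite{BT} and Liu \cite{Liu}. Without a spin structure one still has the projective Dirac operator $\dirac^+$ and its fractional index, due to Mathai--Melrose--Singer \cite{MMS}, as well as the projective elliptic genera of Han--Mathai \cite{HM}. These need not vanish in the presence of a circle action: the fractional index of $\C P^2$ is $-1/8$. One can ask instead whether a circle action determines them. For manifolds with the cohomology of $\C P^n$, this leads to an old problem of Petrie.

Let $M$ be a \emph{cohomology $\C P^n$}, that is, a closed smooth manifold with $H^*(M;\Z)=\Z[x]/(x^{n+1})$ and $\deg x=2$, oriented by $x^n$. Let $L$ be the line bundle with $c_1(L)=x$. The fractional indices
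\[
\mathrm{Index}_a(\dirac^+\otimes L^k)=\int_M\hat A(M)\,e^{kx},\qquad k\in\Z,
\]
carry the same information as the Pontryagin classes of $M$. For each $n\geq 3$, surgery produces infinitely many total Pontryagin classes within the homotopy type of $\C P^n$. Petrie \cite{Pe} conjectured in 1972 that if a homotopy $\C P^n$ has a nontrivial smooth circle action, then
\[
p(M)=(1+x^2)^{n+1}.
\]
This is known for $n\leq4$ by Dejter \cite{Dej} and James \cite{Ja}. It is known for actions with at most four fixed components by Wang \cite{Wa}, Yoshida \cite{Yo}, Tsukada--Washiyama \cite{TW} and Masuda \cite{Ma}. Using spin$^c$ elliptic genera, Dessai \cite{Des} proved it for $n<12$ when the action extends suitably to $Pin(2)$. Hattori \cite{Ha} proved it for actions whose tangent weights are those of a linear action. Dessai--Wilking \cite{DW} showed that Hattori's hypothesis holds for effective actions of tori of rank greater than $(n+1)/4$. For circles the hypothesis can fail, as Petrie's exotic actions \cite{Pe2} show.

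We study actions for which it fails. Let $F_1,\dots,F_r$ be the fixed components, with $\dim F_i=2n_i-2$. Lift the action to $L$ and let $a_i$ be the weight of $L$ on $F_i$. These integers are distinct. We order them so that $a_1<\dots<a_r$ and put
\[
d_{ij}=|a_i-a_j|,\qquad D=a_r-a_1.
\]
The \emph{linear weights} at $F_i$ are the numbers $d_{ij}$, $j\ne i$, each taken $n_j$ times. They are the normal weights of the linear action on $\C P^n$ with the same $a_i$ and $n_i$. A positive integer is \emph{missing} at $F_i$ if it occurs fewer times among the normal weights of $F_i$ than among the linear weights. Hattori's hypothesis is that nothing is missing.

\begin{maintheorem}\label{A}
There is an absolute constant $c>0$ with the following property. Let the circle act smoothly and nontrivially on a cohomology $\C P^n$ $M$, with $r$ fixed components. Suppose that at each component at most $cr$ distinct integers $w\geq D/10^4$ are missing. Then $p(M)=(1+x^2)^{n+1}$. Moreover, the tangent representation differs from the linear one by the same virtual representation at all fixed points. If $n$ is even, this difference is zero.
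\end{maintheorem}

Each component has between $(r-1)/2$ and $r-1$ distinct linear weights, so a fixed proportion of them may be missing. When the fixed points are isolated, the theorem covers every action in which at most $cn$ of the $n$ weights at each point differ from the linear ones, however the $a_i$ are distributed. The second theorem requires information at one fixed point only.

\begin{maintheorem}\label{B}
The conclusions of Theorem \ref{A} hold, for all $n$ and $r$, if no integer $w\geq D/4$ is missing at $F_1$. The same is true with $F_r$ in place of $F_1$.
\end{maintheorem}

We do not prove Petrie's conjecture in full. The constant $c$ is effective but very small, and we say nothing about actions in which many large weights are missing.

The main step is to interpolate the differences between the tangent and linear characters, at a positive proportion of the fixed components, by a single polynomial in two variables. Its degree in $L$ is bounded independently of $n$. This uses the growth argument of Atiyah--Hirzebruch and Hattori, applied to an auxiliary sum over a bounded number of fixed points. We then show that the polynomial is sparse apart from terms not involving $L$, and that it describes nearly all components. Finally we show that it does not involve $L$ at all.

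Section 1 collects the facts we need about isotropy submanifolds and explains how to pass from weights to Pontryagin classes. Theorem \ref{B} is proved in Section 2 and Theorem \ref{A} in Section 3. Section 4 gives the application to fractional indices and projective elliptic genera. The Appendix contains an elementary lemma on Laurent series.

\section{Circle actions and their linear models}

In this section we compare the weights of the action with the linear weights.

\subsection{The difference bundle}
We use the following classical facts (see \cite[Ch.~VII]{Br}, \cite{HY}, \cite{Pe}). The action lifts to $L$, the weights $a_i$ are distinct, $H^*(F_i;\Z)=\Z[x]/(x^{n_i})$, and $\sum n_i=n+1$. Since the action is nontrivial, $r\geq2$.

Let $t$ be the standard representation of $S^1$. Let $u$ and $y$ be the equivariant first Chern classes of $t$ and $L$. Then $y|_{F_i}=x+a_iu$ and
\[
H^*_{S^1}(M;\Q)=\Q[y,u]\Big/\prod_j(y-a_ju)^{n_j}.
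\]
Restriction to the fixed set is injective on this ring. Define
\[
V=T_\C M+2-\sum_j n_j\left(L\,t^{-a_j}+L^{-1}t^{a_j}\right)\in K_{S^1}(M),
\]
and let $V_i(t)=\sum_w V_i[w]\,t^w$ be its character at a point of $F_i$. Then $V_i[-w]=V_i[w]$ and $V_i[0]=0$. An integer $w>0$ is missing at $F_i$ exactly when $V_i[w]<0$. An \emph{exponent} of $V_i$ is an integer $w$ with $V_i[w]\ne0$. We write $\deg V_i$ for the largest exponent, with $\deg0=0$.

The class $\Ch_k^{S^1}(V)$ is a homogeneous polynomial of degree $k$ in $y$ and $u$. Restricting it to points, we find polynomials $Q_k$ of degree at most $k$ such that
\begin{equation}\label{moments}
\sum_w V_i[w]\,w^k=Q_k(a_i)\qquad\text{for all } i.
\end{equation}

\subsection{Isotropy submanifolds}
For $d\geq1$ put
\[
e_i(d)=-\sum_{k\geq1}V_i[kd].
\]
This is the number of linear weights at $F_i$ divisible by $d$, minus the number of normal weights divisible by $d$. Let $N_i(d)$ be the component of $M^{\Z_d}$ containing $F_i$. The next lemma is essentially due to Petrie \cite{Pe}. We include a proof because the localization formula \cite{AB} will be used again in the same way.

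\begin{lemma}\label{basic}
(i) $e_i(d)\geq0$. If $e_i(d)=0$ and $d\mid d_{ij}$, then $F_j\subset N_i(d)$, $e_j(d)=0$, and $V_i\equiv V_j \pmod{t^d-1}$.

(ii) $\sum_{w>0}V_i[w]=0$ and $\sum_{w>0}V_i[w]\log w=0$.

(iii) $e_i(d)=0$ if $d$ is a prime power.

(iv) Every exponent of $V_i$ divides an integer missing at $F_i$. In particular $\deg V_i\leq\max_j d_{ij}\leq D$, and $\deg V_i$ is missing at $F_i$ if $V_i\neq0$.
\end{lemma}

\begin{proof}
Put $N=N_i(d)$ and $\dim N=2m$. We first check that $N$ is orientable. Let $H$ be the Sylow $2$-subgroup of $\Z_d$. By Smith's inequality the total mod $2$ Betti number of $M^H$ is at most $n+1$, which is also its Euler characteristic. So $H^1(M^H;\Z_2)=0$ and $M^H$ is orientable. The normal bundle of $N$ in $M^H$ has a complex structure, since $\Z_d/H$ has odd order.

Let $I=\{j:F_j\subset N\}$. Then $d\mid d_{ij}$ for $j\in I$. The class
\[
\omega=(y-a_iu)^{n_i-1}\prod_{j\in I\setminus\{i\}}(y-a_ju)^{n_j}
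\]
vanishes on every $F_j$ with $j\in I\setminus\{i\}$. By localization,
\begin{equation}\label{loc}
\int_N\omega=\pm\frac{\prod_{j\in I\setminus\{i\}}d_{ij}^{\,n_j}}{\prod w}\;u^{\sum_{j\in I}n_j-1-m},
\end{equation}
where $w$ runs over the normal weights of $F_i$ in $N$. The left side is a polynomial in $u$, so $\sum_{j\in I}n_j\geq m+1$. Since $e_i(d)=\sum_{d\mid d_{ij}}n_j-1-m$, we get $e_i(d)\geq0$. Equality forces $I=\{j:d\mid d_{ij}\}$. As $N$ is connected, the restriction of $V$ to $\Z_d$ has the same character at all its points. This proves (i).

For $d=1$ we have $e_i(1)=0$ and $\int_M\omega=1$, so (\ref{loc}) gives (ii). If $\Lambda$ is the von Mangoldt function, (ii) says that $\sum_d\Lambda(d)e_i(d)=0$. Together with (i) this gives (iii). For (iv), let $w'$ be the largest multiple of $|w|$ that is an exponent. Then $V_i[w']=-e_i(w')$, so $V_i[w']<0$.
\end{proof}

\begin{definition}
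A pair of distinct indices $(i,j)$ is \emph{regular} if $e_i(d_{ij})=0$.
\end{definition}

By Lemma \ref{basic}(i) this relation is symmetric, and for a regular pair
\begin{equation}\label{cong}
V_i\equiv V_j\pmod{t^{d_{ij}}-1}.
\end{equation}

\subsection{From weights to Pontryagin classes}
The case $\theta=0$ of the following proposition is Hattori's theorem.

\begin{proposition}\label{const}
Suppose that $V_1=\dots=V_r=\theta$. Suppose also that for each $i$ the set
\[
Z_i=\{\zeta\in\C:\zeta^{d_{ij}}=1\text{ for some regular pair }(i,j)\}
\]
has more than $2\deg\theta$ elements. Then the rational equivariant Pontryagin class of $M$ is
\begin{equation}\label{pont}
p^{S^1}(M)=\prod_j\left(1+(y-a_ju)^2\right)^{n_j}\prod_{w>0}\left(1+w^2u^2\right)^{\theta[w]}.
\end{equation}
In particular $p(M)=(1+x^2)^{n+1}$. If $n$ is even, then $\theta=0$.
\end{proposition}

\begin{proof}
We begin with two facts about $N=N_i(d)$ when $e_i(d)=0$. In the notation of the previous proof, $m+1=\sum_{j\in I}n_j$.

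(a) \emph{Every $\eta\in H^{2k}_{S^1}(N;\Q)$ agrees on $N^{S^1}$ with a homogeneous polynomial of degree $k$ in $y,u$.} By the Chinese remainder theorem, $\eta$ agrees there with a sum $\sum_{l\leq m}b_ly^lu^{k-l}$, where $b_l\in\Q$. We have $\int_Ny^l=0$ for $l<m$, and $\int_Ny^m=\int_N\omega\neq0$. If $l$ is the largest index with $b_l\neq0$, then $\int_N\eta\,y^{m-l}$ is a nonzero multiple of $u^{k-l}$. Hence $l\leq k$.

(b) \emph{The equivariant Euler class of the normal bundle of $F_i$ in $N$ is a rational multiple of $\prod_{j\in I\setminus\{i\}}(y-a_ju)^{n_j}$.} For $0\le l<n_i-1$, the product of the latter class with $(y-a_iu)^l$ has integral zero over $N$, for degree reasons. By localization, its quotient by the Euler class has no terms of positive degree in $x$.

Now write $(V-\theta)|_{F_i}=\sum_w\xi_{i,w}t^w$. Each $\xi_{i,w}\in K(F_i)$ has rank zero. Suppose some $\Ch_k(\xi_{i,w})$ is nonzero. Choose $k$ minimal over all $i$ and $w$, and fix an index $i$ where it occurs, so that $1\leq k<n_i$. Write $\Ch_k(\xi_{i,w})=g_wx^k$ and $G(t)=\sum g_wt^w\neq0$. Note that $g_{-w}=(-1)^kg_w$.

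Let $W$ be the largest exponent of $G$, and suppose $W>\deg\theta$. Then $e_i(W)=0$, so (b) applies with $d=W$. Taking logarithms and comparing coefficients of $x^k$ gives $\sum_{l\geq1}g_{lW}(lW)^{-k}=0$. This says that $g_W=0$, a contradiction. So the exponents of $G$ lie in $[-\deg\theta,\deg\theta]$.

Let $(i,j)$ be regular, $d=d_{ij}$, and $\rho\in\Z/d$. Apply (a) to $\Ch^{S^1}_k$ of the part of $(V-\theta)|_N$ on which $\Z_d$ acts with weight $\rho$. By minimality of $k$, this class restricts on $F_i$ to $gx^k$, where $g=\sum_{w\equiv\rho}g_w$. Since $k<n_i$, the polynomial in (a) must be $g(y-a_iu)^k$. The class vanishes at a point of $F_j$, so $g=0$. Thus $t^d-1$ divides $G$.

It follows that $G$ vanishes on $Z_i$, which forces $G=0$. This contradiction shows that $\Ch^{S^1}(V-\theta)$ vanishes on the fixed set, and hence on $M$. This proves (\ref{pont}). Setting $u=0$ gives the formula for $p(M)$.

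Let $n$ be even. By (\ref{pont}), the equivariant $L$-class of $M$ is that of the linear action on $\C P^n$ multiplied by
\[
\kappa(u)=\prod_{w>0}\left(\frac{wu}{\tanh wu}\right)^{\theta[w]}.
\]
The two manifolds have the same equivariant cohomology ring and the same integration map. Both $L$-classes integrate to $1$, by the rigidity of the signature \cite{AH}. Hence $\kappa=1$. All Taylor coefficients of $\log(z/\tanh z)$ in positive even degree are nonzero. So $\sum_{w>0}\theta[w]w^{2k}=0$ for all $k\geq1$, and $\theta=0$.
\end{proof}

\section{Rigidity from one extremal fixed point}

In this section we prove Theorem \ref{B}. We call the indices $1$ and $r$ the \emph{endpoints}. The idea is that reducing the weights modulo the largest linear weight can change the sum in Lemma \ref{basic}(ii) in one direction only.

\begin{lemma}\label{prop}
Suppose that $d=d_{ij}$ is the largest linear weight at $F_j$, and that $\deg V_i<d/2$. Then $V_j=V_i$.
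\end{lemma}

\begin{proof}
Since $\deg V_i<d$, the pair $(i,j)$ is regular. By Lemma \ref{basic}(iv), $\deg V_j\leq d$. Therefore $V_j[d]=-e_j(d)=0$, and $V_j[w]=-e_j(w)\leq0$ for $d/2<w<d$.

Let $\varphi$ be the even $d$-periodic function on $\Z$ with $\varphi(0)=0$ and $\varphi(w)=\log w$ for $0<w\leq d/2$. By (\ref{cong}) and Lemma \ref{basic}(ii),
\[
\sum_{w>0}V_j[w]\varphi(w)=\sum_{w>0}V_i[w]\log w=0=\sum_{w>0}V_j[w]\log w .
\]
Subtracting, we obtain
\[
\sum_{d/2<w<d}V_j[w]\log\frac{w}{d-w}=0 .
\]
Every term is nonpositive, so every term vanishes and $\deg V_j\leq d/2$. By (\ref{cong}), $V_j-V_i$ is then a scalar multiple of $t^{d/2}-t^{-d/2}$. It is invariant under $t\mapsto t^{-1}$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The two cases are symmetric, so consider $F_1$. By Lemma \ref{basic}(iv), $\theta=V_1$ has degree less than $D/4$. Lemma \ref{prop} gives $V_r=\theta$. For any $j$, the largest linear weight at $F_j$ is $d_{oj}$ for an endpoint $o$, and $d_{oj}\geq D/2>2\deg\theta$. So $(o,j)$ is regular and $V_j=\theta$. The same inequality shows that Proposition \ref{const} applies.
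\end{proof}

Theorem \ref{B} yields criteria involving only the weights of $L$.

\begin{corollary}
The conclusions of Theorem \ref{A} hold if, for one endpoint $o$, either

(i) every $d_{oj}\geq D/4$ is a prime power, or

(ii) $d_{oj}\geq D/2$ for all $j\neq o$.
\end{corollary}

\begin{proof}
Suppose $V_o\neq0$. Then $e_o(\deg V_o)>0$, so $\deg V_o$ is a linear weight that is not a prime power. This settles (i). In case (ii), the missing integers are at least $D/2$. The integers $w>0$ with $V_o[w]>0$ are proper divisors of missing ones, so they are at most $D/2$. This contradicts Lemma \ref{basic}(ii).
\end{proof}

Condition (ii) always holds when $r\leq3$, so the corollary contains the theorems of \cite{Wa,Yo,TW} quoted in the Introduction.

\section{The stability theorem}

In this section we prove Theorem \ref{A}.

\subsection{Conventions}
Put $\gamma=10^{-4}$. Call $w$ \emph{long} if $|w|\geq\gamma D$, and \emph{short} otherwise. Let $\nu$ be the largest number of long exponents of any $V_i$. A long exponent divides a long missing integer with quotient at most $1/\gamma$ in absolute value. Hence $\nu\leq2cr/\gamma$.

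If $\nu=0$, Theorem \ref{B} applies, so we assume $\nu\geq1$. All constants implied by $O(\cdot)$ are absolute and independent of $c$. We take $c$ so small that $r/\nu$ exceeds each of the finitely many absolute constants required below.

Call $i$ and $j$ \emph{linked} if $(i,j)$ is regular and $d_{ij}\geq2\gamma D$.

\begin{lemma}\label{link}
(i) Each $i$ is linked to all but $O(\nu)$ of the indices $j$ with $d_{ij}\geq2\gamma D$.

(ii) If $i$ and $j$ are linked, then $V_i-V_j$ has at most $4\nu$ terms.
\end{lemma}

\begin{proof}
If $d_{ij}$ is long and $(i,j)$ is not regular, then $kd_{ij}$ is an exponent of $V_i$ for some $1\leq k\leq1/\gamma$. This proves (i).

The difference $V_i-V_j$ has at most $2\nu$ long exponents. Distinct short integers are incongruent modulo $d_{ij}$. By (\ref{cong}), each short exponent of the difference is therefore congruent to a long one, and different short exponents require different long ones. This proves (ii).
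\end{proof}

\subsection{Interpolation of the tangent characters}
Put $s=600$ and $\delta=D/(10s^2)$.

\begin{lemma}\label{interp}
Let $A$ and $B$ be sets of $s$ indices each. Suppose that $d_{ij}\leq\delta$ whenever $i,j$ lie in the same set. Suppose also that every pair $(i,j)\in A\times B$ is regular, with $d_{ij}\geq D/100$. Then there is a polynomial
\[
\Phi(t,z)=\sum_{|m|<300}c_m(t)z^m,\qquad c_m\in\Q(t),
\]
such that $V_i=\Phi(t,t^{a_i})$ for all $i\in A\cup B$. It is determined by the $V_i$ with $i\in A$.
\end{lemma}

\begin{proof}
Let $I=A\cup B$. On the $2s$-dimensional space $\Q(t)^I$ consider the nondegenerate bilinear form
\[
\langle f,g\rangle=\sum_{i\in I}\frac{f_i\,g_i\,t^{(s-1)a_i}}{\prod_{j\in I\setminus\{i\}}(t^{a_i}-t^{a_j})}.
\]
Write $z^m$ for the vector $(t^{ma_i})$ and $V$ for the vector $(V_i)$. By Lagrange interpolation, $\langle z^m,z^{m'}\rangle=0$ whenever $|m+m'|\leq s-1$. We claim that
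\begin{equation}\label{orth}
\langle V,z^m\rangle=0\qquad\text{for }|m|\leq300.
\end{equation}

Put $[b]=t^{b/2}-t^{-b/2}$. Let $U=\prod[a_i-a_j]$, the product being over ordered pairs of distinct indices in the same set. We first show that $U\langle V,z^m\rangle$ has no pole at any $\zeta\in\C^*$. Group the indices according to the value of $\zeta^{a_i}$. A group with $k$ elements in $A$ and $l$ elements in $B$ contributes a pole of order at most $k+l-1$ to the sum. The factor $U$ vanishes at $\zeta$ to order at least $k(k-1)+l(l-1)$. This is at least $k+l-1$ unless $k=l=1$. In that remaining case the group is a regular pair $(i,j)$ with $\zeta^{d_{ij}}=1$. Then $V_i(\zeta)=V_j(\zeta)$ by (\ref{cong}), and the two residues cancel. So $U\langle V,z^m\rangle$ is a Laurent polynomial.

Let $E\geq D/100$ be the length of the gap between $\{a_i\}_{i\in A}$ and $\{a_i\}_{i\in B}$, and let $b$ be its midpoint. Up to a real power of $t$, our Laurent polynomial equals
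\[
U\sum_{i\in I}\frac{V_i(t)\,t^{m(a_i-b)}}{\prod_{j\in I\setminus\{i\}}[a_i-a_j]}.
\]
Let $t>0$ tend to $0$ or $\infty$, and put $T=\max(t,t^{-1})$. Each term is bounded by a constant times $T^\lambda$, where
\[
\lambda=s^2\delta+D+300\left(\frac E2+\delta\right)-\frac{sE}2\leq\frac65D-150E<0.
\]
So the expression tends to zero at both ends and must vanish. This proves (\ref{orth}).

The vectors $z^m$ with $|m|\leq300$ span a subspace of dimension $601$. Its orthogonal complement has dimension $599$ and contains the $599$ independent vectors $z^m$ with $|m|<300$. Hence $V$ is a combination of the latter. The coefficients are determined by the values on $A$, because $|A|\geq599$.
\end{proof}

\begin{proposition}\label{exist}
There are a Laurent polynomial $\Phi\in\Q[t^{\pm1},z^{\pm1}]$, an index $i_0$, and a set $J$ of at least $r/(40s^2)$ indices such that:

(i) every exponent of $z$ in $\Phi$ has absolute value less than $300$;

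(ii) $\Phi-V_{i_0}(t)$ has $O(\nu)$ terms;

(iii) $V_j=\Phi(t,t^{a_j})$ for all $j\in J$.
\end{proposition}

\begin{proof}
Let $a_h$ be a median of $a_1,\dots,a_r$. Call $i$ \emph{far} if $d_{ih}>D/100$.

\emph{Case 1: there are more than $20s^3$ far indices.} By symmetry, assume that more than $10s^3$ of them satisfy $a_i<a_h$. Cut $[a_1,a_r]$ into $10s^2$ intervals of length $\delta$. One interval contains a set $A$ of $s$ such indices. One interval contains at least $r/(20s^2)$ indices $j$ with $a_j\geq a_h$. Discard from the latter the $O(\nu)$ indices that are not linked to every element of $A$, and call the remaining set $J$.

Apply Lemma \ref{interp} to $A$ and each $s$-element subset of $J$. The polynomial is the same each time, so we obtain $\Phi\in\Q(t)[z^{\pm1}]$ satisfying (i) and (iii). Choose $i_0\in A$. By Lemma \ref{link}(ii), $\Phi(t,t^{a_j})-V_{i_0}$ has at most $4\nu$ terms for each $j\in J$. The Sparsity Lemma of the Appendix, applied to $\Phi-V_{i_0}$, shows that $\Phi$ is a Laurent polynomial satisfying (ii).

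\emph{Case 2: there are at most $20s^3$ far indices.} Let $J$ consist of the indices $j$ that are not far and satisfy $\deg V_j\leq D/50$. Suppose $j$ is not far and $\deg V_j>D/50$. Then $\deg V_j=d_{jl}$ for a far index $l$, and $(j,l)$ is not regular. By Lemma \ref{link}(i), applied to each far index, $|J|\geq r-O(\nu)$.

Let $i_0$ be an endpoint with $d_{i_0h}\geq D/2$. For $j\in J$ put $b_j=a_j-a_{i_0}$. Then $|b_j|\geq0.49D>\deg V_j$, so $(i_0,j)$ is regular.

Let $w$ be a long exponent of $V_{i_0}$. If $w\equiv w'\pmod{b_j}$ for another long exponent $w'$, then $b_j=(w-w')/k$ with $0<|k|\leq4$. This happens for only $O(\nu)$ indices $j$. Choose $j\in J$ for which it does not happen. By (\ref{cong}), $w$ is congruent modulo $b_j$ either to a short exponent of $V_{i_0}$ or to an exponent of $V_j$. Hence there is an integer $k(w)$ with $|w+k(w)b_j|\leq D/50$, and necessarily $|k(w)|\leq2$. Any two of the $b_j$ differ by at most $D/50$, so
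\[
|w+k(w)b_j|\leq0.06D\qquad\text{for all }j\in J.
\]
Put $k(w)=0$ for short $w$, and define
\[
\Phi(t,z)=\sum_wV_{i_0}[w]\,t^w\,(z\,t^{-a_{i_0}})^{k(w)}.
\]
Then (i) and (ii) hold. For $j\in J$, the difference $\Phi(t,t^{a_j})-V_j$ is divisible by $t^{b_j}-1$, and its exponents lie in $[-0.06D,0.06D]$. So it is zero.
\end{proof}

\subsection{Propagation to the other components}
Fix $\Phi$, $i_0$ and $J$ as above. Call $i$ \emph{good} if $V_i=\Phi(t,t^{a_i})$. Say that the weights \emph{concentrate at} $\beta\in\R$ if $|a_i-\beta|<2\gamma D$ for all but $O(\nu)$ indices $i$.

\begin{lemma}\label{good}
(i) An index linked to a good index is good.

(ii) All but $O(\nu)$ indices are good, and at least one endpoint is good.

(iii) If $i$ is not good, then the weights concentrate at $a_i$.
\end{lemma}

\begin{proof}
Let $i$ be linked to a good index. By Lemma \ref{link}(ii) and Proposition \ref{exist}(ii), the difference $R=V_i-\Phi(t,t^{a_i})$ has $O(\nu)$ terms. By (\ref{moments}), $\sum_wR[w]w^k$ is the value at $a_i$ of a polynomial of degree at most $k$ that vanishes at $a_j$ for all $j\in J$. So it is zero for $0\leq k<|J|$. Since $R$ has fewer than $|J|$ terms, the Vandermonde determinant gives $R=0$. This proves (i).

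Some endpoint $o$ satisfies $d_{oj}\geq D/2$ for at least half of the $j\in J$. Every $i$ with $d_{io}<2\gamma D$, including $o$, is linked to one of these $j$ and is therefore good. All but $O(\nu)$ of the remaining indices are linked to $o$. This proves (ii). Part (iii) follows from (i), (ii) and Lemma \ref{link}(i).
\end{proof}

To each monomial $t^bz^m$ occurring in $\Phi$ we attach the \emph{line} $\ell(a)=ma+b$, and we write $\Phi[\ell]$ for its coefficient. Thus
\[
V_i=\sum_\ell\Phi[\ell]\,t^{\ell(a_i)}\qquad\text{for good } i.
\]
The polynomial $\Phi(t,z)-\Phi(t^{-1},z^{-1})$ has $O(\nu)$ terms and vanishes at $z=t^{a_j}$ for all $j\in J$. Since two distinct lines meet at most once, it is zero. Hence $\Phi[-\ell]=\Phi[\ell]$.

Call a line \emph{essential} unless it is a short constant. There are $O(\nu)$ essential lines. So for each essential line $\ell$, all but $O(\nu)$ of the indices $i$ for which $\ell(a_i)$ is long satisfy
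\begin{equation}\label{alone}
i\text{ is good}\qquad\text{and}\qquad V_i[\ell(a_i)]=\Phi[\ell].
\end{equation}
In particular, every constant line has absolute value at most $D$.

\begin{lemma}\label{euler}
For each $\alpha\in\Q$, we have $\sum\Phi[\ell]=0$, the sum being over the lines of positive slope that vanish at $\alpha$. In particular, every zero of a nonconstant line is a zero of a line of slope at least $2$.
\end{lemma}

\begin{proof}
Denote the sum by $k_\alpha$. Only $O(\nu)$ values of $\alpha$ occur. By Lemma \ref{basic}(ii), the function $h(a)=\sum_\alpha k_\alpha\log|a-\alpha|$ takes the same value at $r-O(\nu)$ of the points $a_i$. If some $k_\alpha$ were nonzero, $h'$ would be a nonzero rational function with $O(\nu)$ zeros and poles. By Rolle's theorem, $h$ would then take each value only $O(\nu)$ times.
\end{proof}

\begin{lemma}\label{conc}
If the weights concentrate at $\beta$, then $|\ell(\beta)|<D/5$ for every line $\ell$.
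\end{lemma}

\begin{proof}
First let $\ell$ have slope $m\neq\pm1$, and suppose $|\ell(\beta)|\geq D/5$. If $|a_i-\beta|<2\gamma D$, then
\[
|\ell(a_i)|\geq D/5-600\gamma D=0.14D .
\]
By (\ref{alone}), $\ell(a_i)$ is an exponent of $V_i$ for $r-O(\nu)$ such indices. For each of them, Lemma \ref{basic}(iv) gives an index $l$ and an integer $k$ with
\[
a_l=a_i+k\,\ell(a_i),\qquad 0<|k|\leq7.
\]
Here $|a_l-\beta|\geq2\gamma D$, so there are only $O(\nu)$ possible pairs $(l,k)$. Each pair determines $a_i$, because $1+km\neq0$. Thus $r=O(\nu)$, a contradiction.

A line of slope $\pm1$ has the same zero as a line of slope at least $2$, by Lemma \ref{euler}. So it satisfies the bound as well.
\end{proof}

\subsection{Constancy of the interpolating polynomial}

\begin{proposition}\label{horizontal}
$\Phi$ does not depend on $z$.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $m$ be the largest slope. By Lemma \ref{euler}, $m\geq2$.

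\emph{Step 1: if the weights concentrate at $\beta$, then $m=2$, and both $a_1$ and $a_r$ lie at distance less than $0.6D$ from $\beta$.} Let $o$ be an endpoint farthest from $\beta$, and put $d=|a_o-\beta|\geq D/2$. The weights cannot also concentrate at $a_o$, so $o$ is good.

By Lemma \ref{conc}, some line $\ell$ of slope $\pm m$ satisfies $\ell(a_o)>md-D/5$. Every line of a different slope takes a value less than $(m-1)d+D/5$ at $a_o$, which is smaller. No other line of the same slope meets $\ell$. So $\ell(a_o)$ is an exponent of $V_o$, and hence is at most $D$. Therefore $md<1.2D$, which proves the claim.

\emph{Step 2: $m=2$, and both endpoints are good.} An endpoint that is not good would contradict Step 1, by Lemma \ref{good}(iii). Suppose $m\geq3$, and let $\ell(a)=m(a-\alpha)$ be a line. By Step 1, we get a contradiction if the weights concentrate at $\alpha$. Let $S$ be the set of indices with $|a_i-\alpha|\geq2\gamma D$. Let $S'\subset S$ consist of those satisfying (\ref{alone}), so that $|S\setminus S'|=O(\nu)$.

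Suppose $\Phi[\ell]>0$. For $i\in S'$, the integer $|\ell(a_i)|$ is a proper divisor of a missing integer. Hence $k\ell(a_i)=\ell'(a_i)$ for an essential line $\ell'$ and an integer $2\leq k\leq1/\gamma$. The slope of $k\ell$ exceeds $m$, so $(k,\ell')$ determines $a_i$. Thus $|S|=O(\nu)$.

Suppose $\Phi[\ell]<0$. For $i\in S'$, the integer $|\ell(a_i)|$ is a linear weight at $F_i$. So there is an index $l$ with
\[
a_l-\alpha=(1\pm m)(a_i-\alpha).
\]
Then $l\in S$, and the distance from $\alpha$ has at least doubled. On $S'$ this distance lies between $2\gamma D$ and $D/m$. Iterating, we therefore reach $S\setminus S'$ after $O(1)$ steps. Each index has at most two predecessors, so again $|S|=O(\nu)$.

\emph{Step 3: all nonconstant lines vanish at $\alpha=(a_1+a_r)/2$.} Among their zeros choose $\alpha'$ farthest from $\alpha$, and suppose, say, that $\alpha'<\alpha$. By Lemma \ref{euler}, $2(a-\alpha')$ is a line. Its value at $a_r$ exceeds $D$, and it exceeds the value of every other line there. This is impossible, since $r$ is good.

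By Lemma \ref{euler}, $\alpha$ is an integer and
\begin{equation}\label{quadric}
\Phi=\theta(t)+k\left(\chi+\chi^{-1}-\chi^2-\chi^{-2}\right),\qquad \chi=z\,t^{-\alpha},\quad k\neq0.
\end{equation}

\emph{Step 4: every index is good.} Suppose $j$ is not good. Then the weights concentrate at $a_j$, so $\deg\theta<D/5$ by Lemma \ref{conc}. Let $o$ be an endpoint farthest from $a_j$. By Step 1, $D/2\leq d_{oj}<0.6D$. By (\ref{quadric}), the only exponents of $V_o$ that are at least $D/5$ are $D/2$ and $D$, with coefficients $k$ and $-k$. Hence $e_o(d_{oj})=0$. So $j$ is linked to $o$ and is good, a contradiction.

\emph{Step 5: the prime $2$.} Choose $i$ with $a_i\neq\alpha$. Let $v$ be the $2$-adic valuation of $a_i-\alpha$, and put $g=2^{v+1}$. By (\ref{quadric}),
\[
e_j(g)=-\sum_{l\geq1}\theta[lg]+
\begin{cases}k&\text{if $a_j-\alpha$ has valuation $v$,}\\ 0&\text{otherwise.}\end{cases}
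\]
By Lemma \ref{basic}(iii), this is zero for every $j$. So every $a_j-\alpha$ has valuation $v$, and $g$ divides all linear weights. Since $e_j(g)=0$, it divides all normal weights too. Thus all exponents of $V_j$ are multiples of $g$.

It follows that $k(t^{a_j-\alpha}+t^{\alpha-a_j})$ is the negative of the part of $\theta$ whose exponents are not multiples of $g$. Hence $|a_j-\alpha|$ is independent of $j$, and $r\leq2$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{horizontal}, $\Phi=\theta(t)$. By Lemma \ref{good}(ii), $V_o=\theta$ for an endpoint $o$. If $\Delta=\deg\theta$ is less than $D/4$, we conclude by Theorem \ref{B}. Assume then that $\Delta\geq D/4$.

The integer $\Delta$ is missing at every good component. So each good index $j$ has a partner $l$ with $d_{jl}=\Delta$. Fix any $i$. The good indices $j$ with $d_{ij}<\Delta/2$ have distinct partners, and these partners satisfy $d_{il}>\Delta/2$. Hence at least $r/2-O(\nu)$ indices $j$ satisfy $d_{ij}\geq D/8$. By Lemma \ref{good}(iii), $i$ is good. Thus $V_i=\theta$ for all $i$.

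By Lemma \ref{link}(i), the regular pairs $(i,j)$ give at least $r/4-O(\nu)$ distinct distances in $[D/8,D]$. Choose twenty of them, $d_1,\dots,d_{20}$, in an interval of length $D/1000$. Their pairwise greatest common divisors are at most $D/1000$, so
\[
|Z_i|\geq\sum_ld_l-\sum_{l<l'}\gcd(d_l,d_{l'})\geq2.5D-0.19D>2\Delta .
\]
Proposition \ref{const} now gives all the conclusions.
\end{proof}

\section{Fractional indices and projective elliptic genera}

In this section we return to the invariants with which we began.

\begin{corollary}
Let $M$ satisfy the hypothesis of Theorem \ref{A} or of Theorem \ref{B}.

(i) For every $k\in\Z$,
\[
\mathrm{Index}_a(\dirac^+\otimes L^k)=\binom{k+\frac{n-1}{2}}{n}.
\]

(ii) Let $n$ be even. Let $E$ and $E'$ be projective vector bundles on $M$ and $\C P^n$ whose twisted Chern characters agree as polynomials in $x$. Then the four projective elliptic genera of $(M,E)$ defined in \cite{HM} equal those of $(\C P^n,E')$.
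\end{corollary}

\begin{proof}
By the index theorem of \cite{MMS} and the equality $p(M)=(1+x^2)^{n+1}$, the left side of (i) is $\int_{\C P^n}\hat A(\C P^n)e^{kx}$. This is the Hilbert polynomial $\binom{m+n}{n}$ of $\C P^n$, evaluated at $m=k-(n+1)/2$. The genera in (ii) are integrals of universal expressions in the Pontryagin classes of the manifold and the components of the twisted Chern character of the bundle.
\end{proof}

\section*{Appendix. A lemma on sparse specializations}

The following lemma was used in the proof of Proposition \ref{exist}.

\begin{sparse}
Let $s,\nu\geq1$ be integers. Let $\Psi(t,z)=\sum_mc_m(t)z^m$, where $c_m\in\Q(t)$ and at most $s$ of the $c_m$ are nonzero. Suppose that $\Psi(t,t^a)$ is a Laurent polynomial with at most $4\nu$ terms for at least $20s^2\nu$ distinct integers $a$. Then $\Psi$ is a Laurent polynomial with fewer than $10\nu$ terms.
\end{sparse}

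\begin{proof}
Expand each $c_m$ in a Laurent series at $t=0$. Attach the line $ma+b$ to each monomial $t^bz^m$ that occurs. For each slope, the intercepts are distinct integers bounded below. Put $K=10\nu$ and suppose that there are at least $K$ lines.

Let $\mathcal L$ consist of the $K$ lowest lines of each slope, or all lines of that slope if there are fewer. There are at most $s^2K^2/2$ pairs of lines in $\mathcal L$, and each pair meets at most once. We are given at least $2s^2K$ integers $a$. So above one of them at most $K/4$ pairs from $\mathcal L$ meet.

Choose $K$ lines with the smallest values at this $a$. Any line whose value is at most the largest of these has fewer than $K$ lines strictly below it, and therefore belongs to $\mathcal L$. Consequently at least $K/2$ of the chosen lines meet no other line above $a$. They give at least $5\nu$ terms of $\Psi(t,t^a)$, a contradiction.
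\end{proof}

\end{document}
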